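\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Loss of coherence in a guided atom laser at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent beam of bosonic atoms that crosses an interaction zone acquires phase noise, and its interference with a reference beam fades. We calculate the exponential rate of this fading, and the accompanying shift of the fringes, for a long zone and for every strength of the repulsion. Both follow from one nonlinear integral equation. We derive this equation with the Bethe ansatz, under two customary assumptions on the order of limits, and we prove that it has a unique solution. The known Bogoliubov phase variance is recovered at weak coupling. At strong coupling the rate grows only logarithmically with the interaction, and the fringe shift saturates.
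\end{abstract}

\maketitle

Collisions within a guided matter wave are an intrinsic source of phase noise in atom interferometers. Bouchoule and M{\o}lmer \cite{BM} calculated this noise for a coherent beam passing a zone of length $L$ in which the atoms interact, and found a local phase variance proportional to $L$. Their Bogoliubov treatment needs weak interactions and a small loss from the incident mode. The density-phase form of the theory removes the second restriction \cite{LC,Martone}, but not the first.

At general coupling the problem is that of a condensate quenched to the Lieb-Liniger gas \cite{LL}. The stationary state is known exactly \cite{DWBC}. The dynamics is known at infinite repulsion \cite{DC} and, for some observables, as an expansion around that limit \cite{GE}. Senese and Essler \cite{SE} recently sampled the Bethe ansatz sums by Monte Carlo. They found the mean field amplitude to be well fitted by a damped oscillation, and left open the analytical form of its frequency and decay time. Such rates are known for the Ising chain, which maps to free fermions \cite{CEF}, and to lowest order for small quenches of the sine-Gordon model \cite{BSE}. Here we determine both quantities for the Bose gas at all repulsive couplings. The result is Eqs.~(\ref{nlie}) and (\ref{Omega}).

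We use the arrangement of Ref.~\cite{BM}. A coherent beam of density $n$ and momentum $\hbar K$ enters a zone with contact coupling $g>0$. Put $c=mg/\hbar^2$ and $\gamma=c/n$. The beam is fast, $K\gg n,c$, so that reflection is negligible and neighboring atoms enter and leave the zone together. In the moving frame the interaction then acts for the passage time $T=mL/\hbar K$ \cite{LC}. The coherent state evolves with $e^{-iHt}$, where
\begin{equation}
H=\int dx\,(\partial_x\psi^\dagger\partial_x\psi+c\,\psi^\dagger\psi^\dagger\psi\psi),
\quad t=\frac{L}{2K}.
\end{equation}

Interference with a reference beam of equal intensity measures $\langle\psi\rangle$, which is unchanged by the free flight after the zone. The fringe visibility is $V=|\langle\psi\rangle|/\sqrt n$, and $V^2$ is the fraction of atoms left in the incident mode. We seek the complex frequency $\Omega$ in
\begin{equation}
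\ln\frac{\langle\psi\rangle}{\sqrt n}=-i\Omega t+o(t),\qquad \Gamma=-{\rm Im}\,\Omega .
\label{goal}
\end{equation}
The local phase variance found in Eq.~(22) of Ref.~\cite{BM} is $\langle\theta^2\rangle=\gamma^{3/2}n^2L/K$. In that theory it equals $2(1-V^2)$, so it corresponds to
\begin{equation}
\Gamma_B=n^2\gamma^{3/2}/2 .
\label{GB}
\end{equation}

Our calculation makes no expansion in $\gamma$ that is later truncated, but it uses two assumptions which we do not prove.

(i) On a ring of length $\ell$, the limit $\ell\to\infty$ exists, is independent of the parity of the atom number, and may be taken inside the sums and averages below. This is the basis of the quench action method \cite{CE}, which has been tested numerically for the present observable \cite{SE}.

(ii) The limit of large $t$ may be taken inside the average over auxiliary fields, and the resulting prefactor is not zero. This is the usual hypothesis when dual fields \cite{Korepin} or the equivalent Lagrange series are used to obtain correlation lengths \cite{Slavnov,KMS}.

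The derivation is therefore of the kind customary for Bethe ansatz asymptotics, and is not a mathematical proof of Eq.~(\ref{goal}).

Let $|N\rangle$ be the uniform condensate of $N$ atoms. Then $\langle\psi\rangle/\sqrt n$ is the Poisson average of $\langle N|\psi(0,t)|N+1\rangle/\langle N|\psi(0)|N+1\rangle$, and by (i) we may take $N=2M\simeq n\ell$. Since $\psi(0)|N+1\rangle\propto|N\rangle$, this ratio is the average of
\begin{equation}
F_\lambda(t)=\frac{\langle\lambda|\psi(0)e^{-i(H-E_\lambda)t}|N+1\rangle}
{\langle\lambda|\psi(0)|N+1\rangle}
\label{F}
\end{equation}
over normalized Bethe states $\lambda$, with probabilities $|\langle\lambda|N\rangle|^2$.

Only states with rapidities $\lambda=\{\pm a_1,\dots,\pm a_M\}$ occur. For large $\ell$ they occupy a fraction $\nu(x)$ of the available levels near the rapidity $x$, where \cite{DWBC}
\begin{equation}
r\equiv\frac{\nu}{1-\nu}=\frac{2\pi n}{x}\,
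\frac{|I_{1+2ix/c}(4/\sqrt\gamma)|^2}{\sinh(2\pi x/c)} .
\label{nu}
\end{equation}
Here $I$ is the modified Bessel function. We have $0<\nu<1$, $\nu\to1$ for $x\to0$, and $\nu=O(x^{-4})$ at infinity.

We expand $|N+1\rangle$ on the states $\mu=\{0,\pm b_1,\dots,\pm b_M\}$. The following notation will be used throughout:
\begin{align}
\varphi(z)&=2\arctan(z/c),\nonumber\\
\eta(z,x)&=[(z-x)^2+c^2][(z+x)^2+c^2],\\
\kappa(z,x)&=\varphi'(z-x)-\varphi'(z+x)=8czx/\eta(z,x).\nonumber
\end{align}
The difference between the two states is described by the distribution $\delta$, with $(\delta,h)=\sum_k[h(b_k)-h(a_k)]$. In particular $E_\mu-E_\lambda=(\delta,2x^2)$.

With $Z_a(z)=\ell z+\sum_l\varphi(z-\lambda_l)$, the Bethe equations read
\begin{align}
&Z_a(a_j)\in\pi+2\pi\mathbb Z,\qquad Z(b_k)\in2\pi\mathbb Z,\label{bethe}\\
&Z(z)=Z_a(z)+\pi-f(z),\nonumber\\
&f(z)=\pi-\varphi(z)-\big(\delta,\varphi(z-\cdot)+\varphi(z+\cdot)\big).
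\label{f}
\end{align}
Thus $f/2\pi$ is the displacement of the levels of $\mu$ from those of $\lambda$, in units of the level spacing.

Two published formulas give the terms of the expansion. Factors that do not depend on the $b_k$ cancel in Eq.~(\ref{F}), and we drop them.

The first formula is the overlap. Let $G_{jk}=Z'(b_j)\delta_{jk}-\kappa(b_j,b_k)$. The Gaudin norm of an algebraic Bethe state is
$\|\mu\|^2\propto\det G^+\det G\prod_{l<m}[1+c^2/(\mu_l-\mu_m)^2]$,
where $G^+$ is the even block of the Gaudin matrix. The normalized overlap with the condensate is proportional to $(\det G^+/\det G)^{1/2}/\prod_kb_k(b_k^2+c^2/4)^{1/2}$ \cite{DWBC,overlap}. The coefficient of the unnormalized state in $|N+1\rangle$ is therefore
\begin{equation}
\frac1{\det G}\prod_k\frac{b_k^2}{(b_k^2+\frac{c^2}4)(b_k^2+c^2)}
\prod_{j<k}\frac{(b_j^2-b_k^2)^2}{\eta(b_j,b_k)} .
\label{coef}
\end{equation}

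The second formula is the form factor, Eqs.~(25) and (37)--(39) of Ref.~\cite{CCS}, in which we choose zero as the distinguished root:
\begin{equation}
\langle\lambda|\psi(0)|\mu\rangle\propto
\frac{\prod_{l<m}[(\mu_l-\mu_m)^2+c^2]}{\prod_{l,m}(\mu_l-\lambda_m)}\det Y .
\label{ff}
\end{equation}
The matrix $Y$ is indexed by the nonzero roots,
\begin{multline}
Y_{lm}=2\delta_{lm}\,{\rm Im}\,v(\mu_l)\\
+\frac{\prod_i(\lambda_i-\mu_l)}{\prod_{i\ne l}(\mu_i-\mu_l)}
[\varphi'(\mu_l-\mu_m)-\varphi'(\mu_m)],
\end{multline}
and $v(z)=\prod_i(\lambda_i-z+ic)/\prod_i(\mu_i-z+ic)$.

For real $z$ we have ${\rm Im}\,v=-|v|\sin(f/2)$, and
$|v(b_k)|^2=(b_k^2+c^2)^{-1}\prod_j\eta(b_k,a_j)/\eta(b_k,b_j)$.
The numerator in Eq.~(\ref{ff}) is $\prod_k(4b_k^2+c^2)(b_k^2+c^2)^2\prod_{j<k}\eta(b_j,b_k)^2$, and the denominator is proportional to $\prod_{j,k}(b_k^2-a_j^2)^2$. We divide each row of $Y$ by $2\,{\rm Im}\,v(\mu_l)$ and call the result $1+\hat Y$. By Cauchy's determinant formula, the product of (\ref{coef}) and (\ref{ff}) becomes
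\begin{equation}
w=\frac{S[\delta]}{\det G}\Big(\det\frac1{b_k^2-a_j^2}\Big)^2
\prod_kb_k^2\sin^2\frac{f(a_k)}2 ,
\label{w}
\end{equation}
where
\begin{multline}
S[\delta]=\det(1+\hat Y)\exp\Big[-\tfrac12(\delta\otimes\delta,\ln\eta)\\
+\Big(\delta,\ln\frac{\sin^2(f/2)}{\sqrt{4x^2+c^2}}\Big)\Big].
\end{multline}

The factor $\det(1+\hat Y)$ is also a functional of $\delta$ alone. Indeed, the ratio of products in $Y_{lm}$ is the residue at $z=\mu_l$ of $z^{-1}\exp[-(\delta,\ln(x^2-z^2))]$, and the pole at $z=0$ is cancelled by the square bracket. The determinant is hence a Fredholm determinant on a contour around the real axis, in which the roots appear only through $\delta$. All we need of $S$ is that it has this form and contains neither $t$ nor $\ell$ explicitly.

At this stage $F_\lambda(t)=A(t)/A(0)$ exactly, with $A(t)=\sum_bw\,e^{-2it(\delta,x^2)}$. The weights $w$ are positive \cite{SE}, so $|F_\lambda|\le1$ and only states $\lambda$ with the filling (\ref{nu}) matter.

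The roots $b_k$ are coupled through $\delta$ in $S$ and $f$. To decouple them we replace $\delta$ in these two places by an independent variable $\sigma$, and write $f_\sigma$ for the resulting function (\ref{f}). The quantum numbers then fix each $b_k$ separately, and so define a distribution $\delta[\sigma]$.

A change of $f$ moves $b_k$ by $df(b_k)/Z'(b_k)$, and moving $b_k$ changes the right side of Eq.~(\ref{f}) by $\kappa(z,b_k)\,db_k$. Hence
\begin{equation}
\det\Big(1-\frac{\partial\delta}{\partial\sigma}\Big)=\frac{\det G}{\prod_kZ'(b_k)} .
\end{equation}
The Gaudin determinant in Eq.~(\ref{w}) thus supplies exactly the Jacobian that arises when $\sigma=\delta[\sigma]$ is imposed by a delta functional. Writing that functional as a Fourier integral over even functions $h$, we obtain
\begin{equation}
A(t)\propto\int{\cal D}\sigma\,{\cal D}h\;e^{i(\sigma,h)}S[\sigma]\,D[f_\sigma,2tx^2+h],
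\label{aux}
\end{equation}
with
\begin{multline}
D[f,U]=\sum_b\Big(\det\frac1{b_k^2-a_j^2}\Big)^2\\
\times\prod_k\frac{b_k^2e^{-iU(b_k)}}{Z'(b_k)}\,
\frac{16\,e^{iU(a_k)}\sin^2\frac12f(a_k)}{Z_a'(a_k)} .
\end{multline}
The sum runs over sets of $M$ positive solutions of $Z(b)\in2\pi\mathbb Z$ at fixed $f$.

The integral (\ref{aux}) stands for the dual field prescription \cite{Korepin}: expand $SD$ in powers of $\sigma$, replace each $\sigma$ by $i\partial/\partial h$, and put $h=0$. Its equality with the original sum is Lagrange's inversion formula.

We can now carry out the sum over $b$. By the Cauchy-Binet formula, $D$ is the determinant of the $M\times M$ matrix with entries
\begin{equation}
\frac{16\,s(a_j)s(a_k)}{\sqrt{Z_a'(a_j)Z_a'(a_k)}}\,\frac{B(a_j)-B(a_k)}{a_j^2-a_k^2},
\label{matrix}
\end{equation}
where $s=e^{iU/2}\sin(f/2)$ and
$B(x)=\frac12\sum_bx^2e^{-iU(b)}/[Z'(b)(b^2-x^2)]$.
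The last sum includes the solutions of both signs and $b=0$, whose term is constant and cancels in (\ref{matrix}).

We write $B$ as a contour integral with the factor $\frac12\cot(Z/2)$ and subtract the poles at $\pm x$. Up to terms that vanish for $\ell\to\infty$,
\begin{equation}
B(x)=\frac{x^2}{4\pi}\,{\rm P}\!\!\int_{-\infty}^\infty\!\frac{e^{-iU(z)}dz}{z^2-x^2}
-\frac x4e^{-iU(x)}\cot\frac{Z(x)}2 .
\end{equation}
At $x=a_j$, Eq.~(\ref{bethe}) gives $\cot(Z/2)=-\cot(f/2)$. Let $\tilde B$ be the smooth function obtained by making this replacement for all $x$.

On the diagonal of (\ref{matrix}) the derivative of $Z_a$ produces the extra term $e^{-iU}Z_a'/[16\sin^2(f/2)]$, which the prefactor turns into $1$. The $a_j$ have density $\nu Z_a'/2\pi$, so $D$ tends to a Fredholm determinant on $(0,\infty)$:
\begin{align}
D&=\det(1+\nu W),\label{fred}\\
W(x,y)&=\frac8\pi\,s(x)s(y)\frac{\tilde B(x)-\tilde B(y)}{x^2-y^2}.\nonumber
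\end{align}
Equations (\ref{aux}) and (\ref{fred}) give the amplitude for any length of the zone.

For a long zone, $U'$ is positive and of order $t$. The poles of the principal value integral then contribute $-ixe^{-iU}/4$ to $\tilde B$. The stationary point $z=0$ contributes a constant, which cancels in $W$, and a remainder $O(t^{-3/2}x^{-2})$. The region $x\lesssim t^{-1/2}$, where this remainder matters, has $\int U'dx=O(1)$ and does not affect $\ln D$ at order $t$. Elsewhere $\tilde B\simeq xe^{-iU-if/2}/[4\sin(f/2)]$ up to the constant, and near the diagonal
\begin{equation}
W(x,y)\simeq(e^{-if(x)}-1)\frac{\sin\frac12[U(x)-U(y)]}{\pi(x-y)} .
\end{equation}

This is a generalized sine kernel \cite{KKMST}. Its second factor acts locally as a projector of density $U'/2\pi$, so ${\rm tr}(\nu W)^j\simeq\int[\nu(e^{-if}-1)]^jU'dx/2\pi$. The Szeg\H{o} law follows:
\begin{align}
\ln D&=-\frac i{2\pi}\int_0^\infty U'\Lambda[f]\,dx+o(t),\label{szego}\\
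\Lambda[f]&=i\ln\big(1-\nu+\nu e^{-if}\big).\label{Lambda}
\end{align}
The logarithm is unambiguous. At the expansion point $\sigma=0$ we have $0<f<\pi$, so its argument stays in the lower half plane and tends to $1$ at infinity. This selects $0<{\rm Re}\,\Lambda<\pi$.

We insert Eq.~(\ref{szego}) in Eq.~(\ref{aux}), using assumption (ii). The exponent is linear in $h$, so the integral over $h$ imposes
\begin{equation}
(\sigma,h)=\frac1{2\pi}\int_0^\infty h'\Lambda[f_\sigma]\,dx\quad\mbox{for all }h .
\end{equation}
Choosing $h(x)=\varphi(z-x)+\varphi(z+x)$, for which $h'=-\kappa(z,x)$, closes Eq.~(\ref{f}):
\begin{equation}
f(z)=\pi-\varphi(z)+\int_0^\infty\frac{dx}{2\pi}\,\kappa(z,x)\Lambda[f](x).
\label{nlie}
\end{equation}
The factor $S$ and the Jacobian are evaluated at this solution and do not depend on $t$. The remaining part $2tx^2$ of $U$ gives Eq.~(\ref{goal}) with
\begin{equation}
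\Omega=\frac2\pi\int_0^\infty x\,\Lambda[f](x)\,dx .
\label{Omega}
\end{equation}

Together with (\ref{nu}) and (\ref{Lambda}), these two equations determine $\Omega/n^2$ as a function of $\gamma$. Equations of a similar type describe the counting statistics of conserved charges \cite{FCS}. Here the counting field is the scattering phase of the removed atom, dressed by all the others.

We next show that the equation is well posed. This part is rigorous and independent of (i) and (ii). Let $\cal P$ be the half strip $0<{\rm Re}\,\zeta<\pi$, ${\rm Im}\,\zeta\le0$. Write the right side of Eq.~(\ref{nlie}) as ${\cal T}f=f_0+{\cal K}\Lambda[f]$, with $f_0=\pi-\varphi$.

{\it For every $\gamma>0$, Eq.~(\ref{nlie}) has exactly one solution with values in $\cal P$ and bounded $\Lambda$. Iteration from $f_0$ converges to it geometrically, and $0<\Gamma<\infty$.}

To prove this, give the strip its hyperbolic metric $|d\zeta|/\sin{\rm Re}\,\zeta$. In the variable $e^{-if}$, the map $f\mapsto\Lambda$ is a real affine automorphism of the lower half plane, and it sends the unit disc into itself. It therefore maps $\cal P$ into $\cal P$ isometrically:
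\begin{equation}
|\partial\Lambda/\partial f|=\sin{\rm Re}\,\Lambda\,/\sin{\rm Re}\,f .
\label{iso}
\end{equation}
Choose $x_0$ such that $\nu\le1/4$ for $x\ge x_0$. In that range ${\rm Re}\,\Lambda<\pi/2$ and $|\Lambda|\le4\nu$, whatever the value of $f$ in $\cal P$.

The kernel $\kappa$ is positive and ${\cal K}1=\varphi/\pi$. Thus ${\rm Re}\,{\cal T}f(z)$ is the mean of a random variable $X$, which equals ${\rm Re}\,\Lambda(x)$ with probability $\kappa(z,x)dx/2\pi$ and equals $\pi$ otherwise. In particular ${\cal T}f$ has values in $\cal P$. Define
\begin{equation}
\epsilon(z)=\min\{1-\varphi(z)/\pi,\ {\cal K}1_{x>x_0}(z)\}.
\end{equation}
Set aside a mass $\epsilon$ at $X=\pi$ and a mass $\epsilon$ where $X<\pi/2$. Their common mean lies in $[\pi/2,3\pi/4]$, where the sine is at least $1/\sqrt2$. Their mean sine is at most $1/2$. Concavity of the sine therefore gives
\begin{equation}
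\sin{\rm Re}\,{\cal T}f-{\cal K}\sin{\rm Re}\,\Lambda\ge(\sqrt2-1)\,\epsilon .
\label{gap}
\end{equation}

Let $\omega(z)=cz/(c+z)^2$, and let $C$ denote constants independent of $z$ and $f$. The form of $\kappa$ shows that $\epsilon\ge\omega/C$. We also have $\pi-{\rm Re}\,{\cal T}f\le\varphi$ and ${\rm Re}\,{\cal T}f\le f_0+{\cal K}(\pi1_{x<x_0}+4\nu)$, whence $\sin{\rm Re}\,{\cal T}f\le C\omega$. With Eq.~(\ref{gap}) this yields a constant $q<1$ such that
\begin{equation}
{\cal K}\sin{\rm Re}\,\Lambda\le q\sin{\rm Re}\,{\cal T}f .
\label{q}
\end{equation}

Let $d$ be the supremum over $z$ of the hyperbolic distance. The $\cal P$-valued functions at finite distance from $f_0$ form a complete space. On it $\Lambda$ is bounded, by Eq.~(\ref{iso}) and because $\Lambda[f_0]$ is bounded. Join two such functions pointwise by geodesics. These stay in $\cal P$, since the real segment is itself a geodesic. Equations (\ref{iso}) and (\ref{q}) then give $d({\cal T}f_1,{\cal T}f_2)\le q\,d(f_1,f_2)$.

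If $\Lambda[f]$ is bounded, then $|{\cal T}f-f_0|\le C\omega$, while $\sin f_0$ and $\sin{\rm Re}\,{\cal T}f$ both exceed $\omega/C$. Hence $d({\cal T}f,f_0)<\infty$. So $\cal T$ maps the space into itself, and the space contains every solution with bounded $\Lambda$. Banach's theorem gives existence, uniqueness and convergence.

Finally, $\Omega$ is finite because $\Lambda=O(x^{-4})$. The rate is positive because ${\rm Im}\,\Lambda=\ln|1-\nu+\nu e^{-if}|<0$. This completes the proof.

The same argument applies with ${\cal K}\Lambda$ multiplied by any $\xi\in[0,1]$, since $\xi\sin y\le\sin\xi y$ on $[0,\pi]$. By the implicit function theorem the solution is analytic in $\xi$. It is therefore the solution reached by continuing the expansion in $\sigma$ that defines Eq.~(\ref{aux}).

We now turn to the limiting cases, which also test the derivation. For $\gamma\ll1$ we use matched asymptotics. Put $Q=2\sqrt{cn}$. The large-order expansion of the Bessel function shows that $1-\nu$ is exponentially small for $x<Q$. For $x>Q$ it gives $r=(x-p)^2/4xp$, with $p=\sqrt{x^2-Q^2}$. The two forms join in a layer of width $Q\gamma^{1/3}$.

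Continue $f$ and $\Lambda$ to odd functions. Then $\cal K$ is the Fourier multiplier $e^{-c|k|}$, so $1-{\cal K}\simeq c|\partial_x|$, and Eq.~(\ref{nlie}) becomes
\begin{equation}
(1-{\cal K})(\pi\,{\rm sgn}\,x-\Lambda)=f-\Lambda .
\end{equation}
The right side vanishes for $|x|<Q$, and $\Lambda=O(c)$ outside. This mixed boundary problem is solved by $\Lambda=2\arccos(x/Q)$ for $0<x<Q$. Equation (\ref{Omega}) gives ${\rm Re}\,\Omega=Q^2/2=2cn$, the mean field phase shift.

Wherever $1-\nu$ is appreciable $f$ is small, and $\Lambda\simeq\nu f-\frac i2\nu(1-\nu)f^2$. First order perturbation theory in the last term gives
\begin{equation}
\Gamma\simeq\frac1{2\pi}\int_0^\infty u_1\,\nu(1-\nu)f^2dx,
\quad u_1=2x+{\cal K}(\nu u_1).
\label{Gweak}
\end{equation}
Introduce also the even function $u_0=1+\varphi'*(\nu u_0)/2\pi$, where $*$ is convolution on the line. For $x<Q$ one finds $u_0=\sqrt{Q^2-x^2}/c$ and $u_1=xu_0$. In the layer the source terms are negligible, so $f$, $u_0$ and $u_1$ obey the same linear equation. Matching their square roots at $x=Q$ gives $u_1\simeq Qu_0$ and $f\simeq2cu_0/Q$ there.

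The integral that remains is fixed by a sum rule. The filling (\ref{nu}) obeys $n=\int\nu u_0\,dx/2\pi$ on the line, and \cite{DWBC}
\[
\ln r=\ln\frac{n^2c^2}{x^2(x^2+c^2/4)}+\frac1{2\pi}\varphi'*\ln(1+r).
\]
The second relation implies $n\partial_n\ln r=2u_0$. Differentiating the first then gives
\begin{equation}
\int_0^\infty\nu(1-\nu)u_0^3\,dx=\frac{\pi n}2 .
\end{equation}
Both this integrand and that of Eq.~(\ref{Gweak}) grow as $p^{-5}$ when $x$ approaches $Q$ from above, so the layer dominates both integrals. Therefore
\begin{equation}
\Gamma\simeq\frac1{2\pi}\,Q\,\frac{4c^2}{Q^2}\,\frac{\pi n}2=\frac{n^2\gamma^{3/2}}2 .
\end{equation}
This is the result (\ref{GB}) of Ref.~\cite{BM}, including its coefficient. The test is a severe one, because $\cal K$ is close to the identity here and all orders of the expansion in $\sigma$ contribute.

For $\gamma\gg1$ the Bessel series gives, uniformly in $x$,
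\begin{equation}
r=\frac{4n^2}{x^2(1+4x^2/c^2)}\,[1+O(1/\gamma)].
\end{equation}
We may take $x_0=4n$. Above $x_0$ we have $|\Lambda|\le4\nu$. Below it we use $|1-\nu+\nu e^{-if}|\ge(1-\nu)\sin{\rm Re}\,f$, and Eq.~(\ref{gap}) bounds the sine from below by a constant times $x/c$. It follows that $\int x|\Lambda|dx=O(n^2\ln\gamma)$. Since $\kappa=O(x/c^2)$, we get $f-f_0=O(\gamma^{-2}\ln\gamma)$, and we may put $e^{-if}=(x-ic)/(x+ic)$.

Split the integral (\ref{Omega}) at $x_1$, with $n\ll x_1\ll c$. Below $x_1$ we have $\Lambda\simeq i\ln[(x^2-4n^2)/(x^2+4n^2)]$, with real part $\pi$ for $x<2n$. This range contributes
\begin{equation}
4n^2-\frac{16in^2}\pi\Big(\ln\frac{x_1}{2n}+\frac12\Big).
\end{equation}
Above $x_1$ we have $\Lambda\simeq ir(e^{-if}-1)$, which contributes
\begin{multline}
\frac{16n^2}\pi\int_{x_1/c}^\infty\frac{(1-i/y)\,dy}{(1+4y^2)(1+y^2)}\\
\simeq\frac{8n^2}3-\frac{16in^2}\pi\Big(\ln\frac c{x_1}-\frac43\ln2\Big).
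\label{fast}
\end{multline}
The sum is
\begin{equation}
\frac\Omega{n^2}=\frac{20}3-\frac{16i}\pi\Big(\ln\gamma+\frac12-\frac73\ln2\Big)+o(1).
\label{strong}
\end{equation}

The logarithm is due to the rare fast atoms produced at the entrance of the zone. Their contribution can be checked by a kinetic argument of the type introduced in Ref.~\cite{SY}. They arrive independently from both sides, with total flux $2x\nu\,dx/\pi$, and each multiplies the amplitude of a slow atom by the two-body scattering factor $(x-ic)/(x+ic)$. The Poisson average of these factors reproduces Eq.~(\ref{fast}).

As a numerical example, take the rubidium beam of Ref.~\cite{BM}, with velocity $80$~mm/s and $K\simeq110\,\mu$m$^{-1}$. For the guide and density chosen there, $\gamma=0.08$, and the leading weak coupling rate gives $\Gamma t\simeq0.5$ after $1$~cm. In a ten times narrower guide, $c=8\,\mu$m$^{-1}$, and a density $n=0.16\,\mu$m$^{-1}$ gives $\gamma=50$. The terms displayed in Eq.~(\ref{strong}) then give $\Gamma\simeq14n^2$, so the visibility decays over a length $2K/\Gamma\simeq0.6$~mm. Extrapolating Eq.~(\ref{GB}) would give $0.05$~mm. Mean field theory would also overestimate the fringe shift by a factor of $15$.

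In summary, the fringes of a fast atom laser beam fade as $\exp(-\Gamma L/2K)$ and shift by $L\,{\rm Re}\,\Omega/2K$ after a long interaction zone, with $\Omega$ given at every repulsive coupling by Eqs.~(\ref{nlie}) and (\ref{Omega}). The rate crosses over from the Bogoliubov value $n^2\gamma^{3/2}/2$ to $(16n^2/\pi)\ln\gamma$. We have not calculated the prefactor of the exponential or the spatial profile of the phase correlations, and a mathematical proof of assumptions (i) and (ii) remains open. The frequency ${\rm Re}\,\Omega$ and the time $1/\Gamma$ are the two quantities fitted in Ref.~\cite{SE}, so iterating Eq.~(\ref{nlie}) would allow a comparison at intermediate coupling with no adjustable parameter. We have not carried out that numerical comparison.

\end{document}
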